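\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Exact Mean-Field Boundary of the Superfluid to Bose-Glass Transition in a 1D Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the zero-temperature mean-field phase boundary of the one-dimensional Bose gas in Gaussian disorder of arbitrary correlation length. We prove that a single exponent $\zeta$, defined by the linear Schr\"odinger equation, governs the low-density tail of the quasi-condensate, the superfluid fraction and the Bogoliubov spectrum. The transition lies at $\zeta=1$, and in the glass the number of modes below energy $E$ scales as $E^{2\zeta/(1+\zeta)}$. For white noise, the critical chemical potential is fixed exactly by the ground state of a quartic oscillator. The boundary follows a $3/4$ power law at every correlation length. This includes the Thomas-Fermi regime, where it had been reported to be linear and where we obtain the prefactor in closed form.
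\end{abstract}

\maketitle

A one-dimensional Bose gas in a random potential remains an insulator, the \emph{Bose glass}, until repulsion becomes strong enough to make it superfluid~\cite{giamarchi,fisher}. At high density this transition falls within the Bogoliubov theory of quasi-condensates~\cite{mora}, in which Fontanesi, Wouters and Savona studied it numerically~\cite{fws09}. They observed a divergent density of states (DOS) in the glass and fitted the boundary to $\Delta/E_c=C(U/E_c)^\gamma$, with $\gamma=0.75\pm0.03$. Here $\Delta$ is the disorder amplitude, $U$ the interaction energy and $E_c$ the kinetic energy on the scale of the disorder correlation length. In the white-noise regime, $U\ll E_c$, the value $3/4$ follows from dimensional analysis~\cite{falco,fws10}, which leaves the prefactor open. In the Thomas-Fermi regime, $U\gg E_c$, later simulations and a scaling argument led to $\gamma=1$~\cite{fws10,fws11}. The transition has been traced to rare weak links~\cite{altman,gurarie}, or equivalently to the weight of the density distribution near zero~\cite{fws11}. The closest analytical work is by Vosk and Altman~\cite{vosk}, who obtained a power-law distribution of links by applying the WKB approximation to a potential made of independent steps. Neither approximation is controlled at the white-noise transition. Rigorous results for Poisson scatterers~\cite{konenberg} identify regimes with and without superfluidity, but no critical line.

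In this Letter we locate the transition with no approximation beyond the mean-field model itself. We define an exponent $\zeta$ through a linear problem and prove that it is the tail exponent of the density in the nonlinear one. The superfluid fraction then vanishes, and the DOS starts to diverge, at the same point $\zeta=1$. We compute $\zeta$ exactly in both the white-noise and the Thomas-Fermi limits, and show that it interpolates monotonically between them. It follows that $\gamma=3/4$ along the entire boundary, so that the linear law cannot hold asymptotically.

The model is that of Ref.~\cite{fws09}, in units $\hbar^2/2m=1$. The potential is a centered Gaussian field with $\langle V(x)V(0)\rangle=\Delta^2e^{-x^2/2\eta^2}$, and $E_c=\eta^{-2}$. We write it in terms of a unit white noise $\xi$ as
\begin{equation}
V=\sigma\,k_\eta*\xi,\quad k_\eta(x)=\frac{e^{-x^2/\eta^2}}{\sqrt\pi\,\eta},\quad \sigma^2=\sqrt{2\pi}\,\Delta^2\eta .
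\end{equation}
With $W=V-\mu$, the amplitude $\phi=\sqrt{g\rho_0}>0$ of the quasi-condensate obeys the Gross-Pitaevskii equation
\begin{equation}\label{gpe}
\phi''=(W+\phi^2)\phi ,
\end{equation}
and $U=\langle\phi^2\rangle$. We call $R(x_1,x_2)=\int_{x_1}^{x_2}\phi^{-2}dx$ the resistance of an interval. Below, $c$ and $c'$ are positive constants that may change from line to line.

We rely on five standard properties of Gaussian measures. (i)~Nonnegative functionals that increase with $\xi$ are positively correlated~\cite{pitt}. Since $k_\eta>0$, this covers increasing functionals of $V$. (ii)~Symmetric convex events are positively correlated~\cite{royen}. (iii)~A function of $\xi$ with Lipschitz constant $K$ deviates from its mean by more than $u$ with probability at most $2e^{-u^2/2K^2}$. (iv)~The average of a jointly log-concave function of $\xi$ and $\mu$ is log-concave in $\mu$. (v)~Shifting a symmetric event by a function $f$ multiplies its probability by at least $e^{-\|f\|^2/2}$. For the last three see Ref.~\cite{bogachev}.

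Two local bounds will also be needed. With $A^2=8+\sup_{[x-1,x+1]}|W|$, the function $A/[1-(x'-x)^2]$ is a supersolution of Eq.~(\ref{gpe}), so that $\phi(x)\le A$. Moreover, if $y>0$ and $y''\le\kappa^2y$ on $(x-1,x+1)$, then $|y'/y|\le\kappa\coth\kappa\le1+\kappa$ at $x$, since otherwise $y$ would have a node. By (iii), $\phi$ and $\phi'/\phi$ therefore have all moments. Given a large number $T$, we call an event \emph{negligible} if its probability is smaller than every power of $1/T$. On an interval of length at most a power of $T$, we have $|V|\le(\ln T)^{2/3}$ outside a negligible event, and hence
\begin{equation}\label{local}
\phi,\ |\phi'/\phi|,\ |y'/y|\ \le\ B=c\,(\ln T)^{1/3}.
\end{equation}
Here $y$ is any solution of $y''=(W+\phi^2)y$ that is positive within unit distance of the point considered. Note that $e^{B}=T^{o(1)}$.

These bounds also settle the thermodynamic limit. The Dirichlet ground states on growing intervals are eventually nonzero, because the spectrum of $-\partial_x^2+V$ is unbounded below. They increase to the smallest positive solution $\phi$ on the line, which is stationary, ergodic and increasing in $\mu$. Its Wronskian with any other stationary positive solution is both stationary and nondecreasing, hence constant, which forces the two to coincide.

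We first define the exponent. Call a bounded function $z$ \emph{admissible} on an interval $I=[x_1,x_2]$ if it vanishes outside $I$ and $z'+z^2\le 1_IW$ as distributions on the line. Downward jumps are thus allowed. Let
\begin{equation}\label{S}
S_I[W]=\sup_{z\ {\rm admissible}}\int z\,dx ,
\end{equation}
with $S_I=-\infty$ if no such $z$ exists. This definition makes sense for white noise as well. It shows that $S_I$ is increasing and concave in $W$, and superadditive over adjacent intervals. To see its meaning, let $y''=Wy$ with $y(x_1)=1$ and $y'(x_1)=0$. Comparison of Riccati equations gives $z\le y'/y$ for every admissible $z$. Therefore $e^{S_I}=y(x_2)$ if $y$ has no node in $I$ and $y'(x_2)\ge0$, and $e^{S_I}=0$ otherwise. In other words, $e^{S_I}$ is the growth of a wave function across $I$, counted only when $I$ holds no level below $\mu$.

Write $S_L=S_{[0,L]}[W]$. By (i) and superadditivity, $\langle e^{qS_L}\rangle$ is supermultiplicative in $L$ for $q>0$, so that
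\begin{equation}\label{Lambda}
\Lambda(q,\mu)=\lim_{L\to\infty}\frac{\ln\langle e^{qS_L}\rangle}{L}=\sup_L\frac{\ln\langle e^{qS_L}\rangle}{L}
\end{equation}
exists. \emph{We define $\zeta$ as the positive root of $\Lambda(\zeta,\mu)=0$}, a condition of the type familiar from products of random matrices~\cite{kesten}.

Three estimates show that this root exists and is unique. First, an admissible $z$ satisfies $\int z^2\le\int_IW$, and $z\le\kappa/2+z^2/2\kappa$ for any $\kappa>0$. The variance of $\int_0^LV$ is at most $\sigma^2L$, so a Gaussian integration gives
\begin{equation}\label{upper}
\Lambda\le\frac q2\Big(\kappa-\frac\mu\kappa\Big)+\frac{q^2\sigma^2}{8\kappa^2}.
\end{equation}
Second, let $p_\epsilon>0$ be the probability that $|V|\le\epsilon$ on a unit interval. By (ii) this holds on $[0,L]$ with probability at least $p_\epsilon^{L+1}$. Shift $\xi$ by $v/\sigma$ on $[-\sqrt L,L+\sqrt L]$, which raises $V$ by $v-o(1)$ on $[0,L]$. Since $W\ge\kappa^2$ implies $e^{S_L}\ge\cosh\kappa L$, property (v) gives, for $v>\mu+\epsilon$,
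\begin{equation}\label{lower}
\Lambda\ge q\sqrt{v-\mu-\epsilon}-\frac{v^2}{2\sigma^2}+\ln p_\epsilon .
\end{equation}
Third, for every $\mu$,
\begin{equation}\label{rare}
P\big(\exists z:\ z'+z^2\le W\ {\rm on}\ (0,L)\big)\le c'e^{-cL}.
\end{equation}
Indeed, let $\chi_i$ be translates of a smooth bump, one in each unit cell. Integration by parts shows that such a $z$ forces $X_i=\int(\chi_i'^2+W\chi_i^2)\ge0$ for all $i$. The quantity $[\sum_i\min(X_i,0)^2]^{1/2}$ must then vanish. Its mean is at least $c\sqrt L$ and its Lipschitz constant does not grow with $L$, so (iii) applies.

H\"older's inequality gives $\langle e^{qS_L}\rangle\le P(S_L>-\infty)^{1-q}\langle e^{S_L}\rangle^q$ for $q<1$. Thus $\Lambda<0$ at small $q$, by Eqs.~(\ref{upper}) and (\ref{rare}), while $\Lambda>0$ at large $q$ by Eq.~(\ref{lower}). As $\Lambda$ is convex in $q$, it changes sign exactly once. As a function of $\mu$ it is finite, nonincreasing, concave by (iv), and unbounded as $\mu\to-\infty$. It is therefore continuous and strictly decreasing. Hence $\zeta(\mu)$ is continuous and strictly increasing, and by Eqs.~(\ref{upper}) and (\ref{lower}) it equals 1 at a unique $\mu_c$.

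The exponent controls the tail of $S_L$. For $q<\zeta$, Eq.~(\ref{Lambda}) and Markov's inequality give
\begin{equation}\label{tailup}
P(S_L\ge s)\le e^{-qs}\quad\mbox{for all }L,s.
\end{equation}
For $q>\zeta$ there are $L_0,s_0>0$ with $P(S_{L_0}\ge s_0)\ge e^{-qs_0}$. Otherwise $\langle e^{q'S_L}\rangle$ would stay bounded in $L$ for $\zeta<q'<q$. Joining $\lceil s/s_0\rceil$ such intervals and using (i), we get for all large $s$
\begin{equation}\label{taillow}
P(S_L\ge s)\ge c\,e^{-qs}\quad\mbox{for some }L\le c's .
\end{equation}

We now return to the interacting gas and prove that, for every $\mu$ and every $\eta>0$,
\begin{equation}\label{tail}
P\big(g\rho_0(0)<1/T\big)=T^{-\zeta+o(1)},\qquad T\to\infty .
\end{equation}
By Eq.~(\ref{local}), this is equivalent to the same statement for the event $R(0,1)>T$. The link between the two problems is that the solutions of $y''=(W+\phi^2)y$ are the combinations of $\phi(x)$ and $\phi(x)R(x_1,x)$.

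For the lower bound, suppose that $S_L\ge s$. Then $S_{[0,L]}[W+\phi^2]\ge s$ too, and writing out the corresponding solution gives
\[
e^s\le\frac{\phi(L)}{\phi(0)}-\phi(L)\phi'(0)R(0,L)\le1+2B^3R(0,L).
\]
We used $1/\phi(0)-1/\phi(L)=\int\phi'\phi^{-2}$ and $|\phi'|\le B^2$. Outside a negligible event, therefore,
\begin{equation}\label{link}
S_L\ge\ln(2eB^3T)\quad\Longrightarrow\quad R(0,L)\ge T .
\end{equation}
By Eq.~(\ref{taillow}), this happens with probability at least $T^{-q-o(1)}$ for any $q>\zeta$, with $L=O(\ln T)$. One of the unit cells then has resistance at least $T^{1-o(1)}$, and stationarity gives the lower bound.

For the upper bound, fix $q<\zeta(\mu)$ and choose $\epsilon$ with $q<\zeta(\mu-2\epsilon)$. Suppose that $\phi^2(0)<1/T$, and let $(x_1,x_2)$ be the largest interval around the origin on which $\phi^2<\epsilon$. There $\phi'/\phi$ satisfies $z'+z^2\le W+\epsilon$. By Eq.~(\ref{rare}), we may assume $|x_1|,x_2\le K\ln T$, at a cost $T^{-q}$ in probability if $K$ is large. By Eq.~(\ref{local}), $|x_1|$ and $x_2$ grow with $T$. Set $n_1=\lceil x_1\rceil+1$, $n_2=\lfloor x_2\rfloor$ and $y=\phi(x)R(x_1,x)$. Since $\phi^2=\epsilon$ at $x_1$ and $x_2$, Eq.~(\ref{local}) gives $y(n_1)\le e^{cB}$ and $y(n_2)\ge Te^{-cB}$. On $[n_1,n_2]$ the function $z=y'/y$ thus obeys $|z|\le B$ and $\int z\ge\ln T-cB$.

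Let $d=\pi/(2\sqrt\epsilon)$. Define a cutoff $\chi$ on $[n_1,n_2]$, equal to $\sin^2(\pi u/2d)$ at distance $u\le d$ from either end and to 1 in between. We have shown that, for one of $O(\ln^2T)$ pairs of integers, there is a function $z$ on $[n_1,n_2]$ with
\begin{equation}\label{event}
z'+z^2\le W+\epsilon,\qquad \int\chi z\ge s=\ln T-c'B .
\end{equation}
For a fixed pair this event is increasing in $V$. So is the event that $W+\epsilon\ge0$ on the two end pieces of length $d$, whose probability is at least some $p>0$ independent of the pair. When both occur,
\begin{align*}
(\chi z)'+(\chi z)^2&=\chi(z'+z^2)+\chi'z-\chi(1-\chi)z^2\\
&\le\chi(W+\epsilon)+\frac{\pi^2}{4d^2}\le W+2\epsilon ,
\end{align*}
so that $S_{[n_1,n_2]}[W+2\epsilon]\ge s$. By (i) and Eq.~(\ref{tailup}), the event (\ref{event}) has probability at most $e^{-qs}/p=T^{-q+o(1)}$. Summing over the pairs completes the proof of Eq.~(\ref{tail}).

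The mean-field superfluid fraction is $f_s=[\langle\rho_0\rangle\langle\rho_0^{-1}\rangle]^{-1}$~\cite{fws11,vosk,konenberg}. Equation~(\ref{tail}) shows that $f_s>0$ for $\zeta>1$ and $f_s=0$ for $\zeta<1$. The transition is therefore located exactly at
\begin{equation}\label{crit}
\Lambda(1,\mu_c)=0 .
\end{equation}

Next we consider the excitations. Let $N(E)$ be the number of Bogoliubov modes below $E$ per unit length, computed with Dirichlet conditions on $[0,L]$ as $L\to\infty$. The following holds almost surely, for both the upper and the lower limit in $L$. As $E\to0$,
\begin{equation}\label{dos}
\begin{array}{ll}
N(E)=E^{2\zeta/(1+\zeta)+o(1)},&\zeta\le1,\\[2pt]
cE\le N(E)\le c'E,&\zeta>1 .
\end{array}
\end{equation}
In this integrated sense, the DOS of the glass diverges as $E^{-(1-\zeta)/(1+\zeta)}$. This establishes the divergence seen in Ref.~\cite{fws09} and fixes its exponent. The form of Eq.~(\ref{dos}) is known for chains of independent random springs~\cite{alexander,ziman}. We derive it here from the full Bogoliubov-de Gennes equations.

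With $H_-=-\partial_x^2+W+\phi^2$ and $H_+=H_-+2\phi^2$, those equations read $H_-f=E^2H_+^{-1}f$ for $f=u-v$. Setting $f=\phi\theta$, the $E_j^2$ are the min-max values of ${\cal K}/{\cal M}$, where
\begin{align}
{\cal K}(\theta)&=\int\phi^2\theta'^2,\nonumber\\
{\cal M}(\theta)&=\sup_\chi\int\big(2\phi^2\theta\chi-\phi^2\chi'^2-2\phi^4\chi^2\big).\label{M}
\end{align}

To bound $N$ from above, split $[0,L]$ into intervals $I$ and impose $\int_I\phi^2\theta=0$ on each. Then $\theta$ vanishes somewhere in $I$, so $\theta^2\le R(I){\cal K}_I$ there. Maximizing over $\chi$ on each interval separately gives ${\cal M}\le\sum_I{\cal M}_I$, with
\begin{equation}\label{twobounds}
{\cal M}_I\le\tfrac12|I|R(I)\,{\cal K}_I,\qquad
{\cal M}_I\le\Big(R(I)\int_I\phi^2\Big)^2{\cal K}_I .
\end{equation}
The first bound follows by dropping $\phi^2\chi'^2$ from Eq.~(\ref{M}). For the second, drop $2\phi^4\chi^2$, subtract from $\chi$ its value at one point of $I$, as the constraint allows, and use the Cauchy-Schwarz inequality.

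Let $\beta=\min(\zeta,1)$ and $\ell=\lceil T^\beta\rceil$. Cut each unit cell of resistance above $T$ into $\lceil1+\sup|\phi'/\phi|\rceil$ equal pieces. On these, the second bound gives ${\cal M}_I\le e^4{\cal K}_I$. Group the other cells from left to right, closing a group when its length reaches $\ell$, when its resistance exceeds $T$, or when a cut cell follows. On these, the first bound gives ${\cal M}_I\le\ell T{\cal K}_I$. For large $T$, the number of modes with $E^2<1/\ell T$ is thus at most the number of intervals. With $R_0=R(0,1)$, that number per unit length is at most
\[
\frac1\ell+\frac{\langle\min(R_0,T)\rangle}{T}+\Big\langle\big(3+\sup_{[0,1]}|\phi'/\phi|\big)1_{R_0>T}\Big\rangle .
\]
By Eq.~(\ref{tail}) and H\"older's inequality this is at most $T^{-\beta+o(1)}$, and it is $O(1/T)$ if $\zeta>1$. These are the upper bounds in Eq.~(\ref{dos}).

To bound $N$ from below, split the line into blocks of length $3\ell$, with $\ell$ now free. By ergodicity, for large $\ell$ most blocks have $\int\phi^4\le c\ell$, and $\int\phi^2\ge U\ell/2$ on their middle third. Suppose that both outer thirds of such a block have resistance at least $T$. Take $\theta=1$ on the middle third, falling to zero linearly in $R$ across the outer ones. Then ${\cal K}\le2/T$, and choosing $\chi\propto\theta$ in Eq.~(\ref{M}) gives ${\cal M}\ge c\ell$. Both estimates add over different blocks. Hence, if a third of a block has resistance at least $T$ with probability tending to one,
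\begin{equation}\label{Nlow}
N\big(c'/\sqrt{\ell T}\big)\ge c/\ell .
\end{equation}
The choice $T=\ell/2U$ always qualifies, because $R(0,\ell)\ge\ell^2/\int_0^\ell\phi^2$. It gives $N(E)\ge cE$.

It remains to show that $\ell=T^{q'}$ qualifies for every $q'>\zeta$. Choose $q$ and $\epsilon$ with $\zeta(\mu+2\epsilon)<q<q'$. Let $V_1$ be the potential obtained by smoothly truncating $k_\eta$ at distance $\ln T$. Then $|V-V_1|\le\epsilon$ on $[0,\ell]$ outside a negligible event. Place $c\ell/\ln T$ windows $J$ in $[0,\ell]$, separated by $2\ln T$ and of the length given by Eq.~(\ref{taillow}) for $s=\ln(2eB^3T)$ and chemical potential $\mu+2\epsilon$. The events $S_J[V_1-\mu-\epsilon]\ge s$ are independent, and each has probability at least $T^{-q-o(1)}$. With probability tending to one, at least one of them occurs. Then $S_J[W]\ge s$, and Eq.~(\ref{link}) gives $R(0,\ell)\ge T$. Letting $q'\to\zeta$ in Eq.~(\ref{Nlow}) completes the proof of Eq.~(\ref{dos}).

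We can now draw the phase diagram. Rescaling lengths shows that
\begin{equation}\label{scale}
\mu_c=a\,\sigma^{4/3},\quad\mbox{i.e.}\quad\frac{\Delta}{E_c}=\frac{1}{(2\pi)^{1/4}}\Big(\frac{\mu_c}{aE_c}\Big)^{3/4},
\end{equation}
where $a$ depends only on $\eta\sigma^{2/3}\propto(\Delta/E_c)^{2/3}$. We will show that \emph{$a$ is a nondecreasing function of $\Delta/E_c$, which tends to $3/4$ in the Thomas-Fermi limit and to a constant $a_0$ in the white-noise limit, with}
\begin{equation}\label{a0}
0.375<a_0<0.380 .
\end{equation}
\emph{The constant $a_0$ is the value of $\mu$ at which the lowest eigenvalue of}
\begin{equation}\label{h}
h=-\partial_z^2+(z^2+\mu)^2-2(1+q)z
\end{equation}
\emph{vanishes for $q=1$.} From here on we set $\sigma=1$ and label quantities by $\eta$.

The Thomas-Fermi limit is contained in the bounds already obtained. For $\mu>0$, Eq.~(\ref{upper}) with $\kappa^2=\mu/3$ gives $\zeta\ge(4\mu/3)^{3/2}$ for every $\eta$. As $\eta\to\infty$, the variances of $V$ and $V'$ vanish and $p_\epsilon\to1$. Equation~(\ref{lower}) with $v=4\mu/3$ then gives the reverse inequality in the limit. Hence
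\begin{equation}\label{TF}
\lim_{\eta\to\infty}\zeta=(4\mu/3)^{3/2},
\end{equation}
and $a\le3/4$, with equality in the limit. The decisive weak links are long plateaus of height $4\mu/3$. Their probability depends on $\Delta^2\eta$ and their transmission on $\hbar$, which is why $E_c$ never drops out of the problem. The WKB formula of Ref.~\cite{vosk} scales in the same way if pushed to $\mu\gg\Delta$, although this consequence is not drawn there.

For white noise, $z=y'/y$ is the diffusion $z'=-(z^2+\mu)+\xi$, and a node of $y$ is an escape to $-\infty$~\cite{halperin}. By Girsanov's formula, the paths that do not escape have weight $\exp[-\int(z^2+\mu)dz-\frac12\int(z^2+\mu)^2dx]$ relative to Brownian motion. With $F=z^3/3+\mu z$, It\^o's formula gives $\int(z^2+\mu)dz=F(z(L))-F(z(0))-\int z\,dx$. The average of $e^{q\int z}$ over the surviving paths that start at $z_0$ and end above $z_1$ is therefore, by the Feynman-Kac formula,
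\begin{equation}\label{FK}
e^{F(z_0)}\Big(e^{-Lh/2}\,e^{-F}1_{z\ge z_1}\Big)(z_0).
\end{equation}
The function $e^{-F}1_{z\ge z_1}$ is square integrable, and $h$ has a discrete spectrum with a positive ground state. The growth rate of (\ref{FK}) is thus the same for all $z_0$ and $z_1$. Taking $z_0=z_1=0$,
\begin{equation}\label{WN}
\Lambda_0(q,\mu)=-\tfrac12\min{\rm spec}\,h .
\end{equation}
Such tilted Riccati operators are known from the theory of generalized Lyapunov exponents. For $q=1$, the same average counts the stable equilibria of a pinned elastic line~\cite{flrt} and has been related to a lowest eigenvalue in that setting~\cite{sde}. What is new here is that its zero is the Bose-glass transition.

Monotonicity follows from the convexity of the constraint in Eq.~(\ref{S}). For $\eta'>\eta\ge0$ we have $W_{\eta'}=k*W_\eta$ with a Gaussian kernel $k$. Split $k=k_1+k_2$ into smooth nonnegative parts, with $k_1$ supported in $[-d,d]$ and of mass $t<1$. If $z$ is admissible for $W_\eta$ on $I=[0,L]$, then $Z=k_1*z$ is supported in $I'=[-d,L+d]$ and $\int Z=t\int z$. By Jensen's inequality,
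\[
Z'+Z^2\le k_1*(1_IW_\eta)=W_{\eta'}-X,
\]
where $X=k_2*W_\eta+k_1*(1_{I^c}W_\eta)$ increases with $\xi$. By (i), $X\ge-\epsilon$ on $I'$ with probability at least $cp^L$. Here $c$ accounts for the two ends, and $p$ is the probability that $k_2*W_\eta\ge-\epsilon$ on a unit cell. On this event $S_{I'}[W_{\eta'}+\epsilon]\ge tS_I[W_\eta]$, so (i) gives
\[
\Lambda_{\eta'}(q/t,\mu-\epsilon)\ge\Lambda_\eta(q,\mu)+\ln p .
\]
Letting $d\to\infty$, so that $t,p\to1$, and then $\epsilon\to0$, we obtain $\Lambda_{\eta'}\ge\Lambda_\eta$. Thus $a$ is nondecreasing and $a\ge a_0$.

To see that $a\to a_0$ as $\eta\to0$, write the white noise as $V_0=V_\eta+w'$. Here $w$ is an independent stationary Gaussian field with spectral density $(1-e^{-\omega^2\eta^2/2})/\omega^2$. Its variance is $\eta/\sqrt{2\pi}$ and its increments are dominated by Brownian ones. The probability $p$ that $|w|\le\epsilon$ on a unit cell therefore tends to one, and by (ii) this bound holds on $[0,L]$ with probability at least $p^{L+1}$. On that event, if $z$ is admissible for $W_\eta$ and $0<t<1$, then $Z=t(z+w)$ obeys
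\[
Z'+Z^2\le tW_0+\frac{\epsilon^2}{1-t},\quad Z(0)\le\epsilon,\quad Z(L)\ge-\epsilon .
\]
The Riccati solution for the potential on the right, started at $\epsilon$, stays above $Z$, and Eq.~(\ref{FK}) applies to it. Hence $\Lambda_\eta(q,\mu)+\ln p-q\epsilon$ is at most $\Lambda_0$ evaluated at moment $q/t$, noise amplitude $t$ and chemical potential $t\mu-\epsilon^2/(1-t)$. The eigenvalue is continuous in these parameters. Letting $\eta\to0$, $\epsilon\to0$ and $t\to1$ in this order gives $\Lambda_\eta\to\Lambda_0$.

The bounds (\ref{a0}) can be checked by hand. Let $|n\rangle$ and $b$ be the eigenstates and the lowering operator of $-\partial_z^2+4(z-\frac23)^2$, and let $Y=b+b^\dagger=2(z-\frac23)$. For $q=1$, in normal order,
\begin{align*}
h={}&4b^\dagger b+\mu^2+\tfrac{25}{18}\mu-\tfrac{797}{1296}+\big(\tfrac43\mu-\tfrac{11}{27}\big)Y\\
&+\big(\tfrac12\mu+\tfrac1{24}\big){:}Y^2{:}+\tfrac13{:}Y^3{:}+\tfrac1{16}{:}Y^4{:}\,.
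\end{align*}
Take $\psi=|0\rangle-0.016|2\rangle-0.05|3\rangle+0.009|5\rangle$. At $\mu=0.375$ one finds $\langle\psi|h|\psi\rangle=-3.3\times10^{-4}<0$, so $a_0>0.375$. At $\mu=0.38$, the components of $h\psi$ on $|0\rangle,\dots,|9\rangle$ round to
\[
10^{-3}\,(11,\,22,\,13,\,13,\,38,\,8,\,-89,\,-4,\,55,\,31),
\]
with $\|h\psi\|^2<0.015$ and $\langle\psi|h|\psi\rangle>0.010$. Since $(z^2+\mu)^2\ge4(z^2+\mu)-4$, the second eigenvalue of $h$ is at least $1+4\mu>2.5$. If the lowest one were not positive, we would have $h(h-2.5)\ge0$, as in Temple's inequality, and so $\|h\psi\|^2>0.025$. Hence $a_0<0.38$. For comparison, the estimate of Ref.~\cite{vosk} corresponds to $a_0\approx0.19$ if its disorder strength $D$ is identified with $\sigma^2$.

Finally, we pass from $\mu$ to $U$. Dividing Eq.~(\ref{gpe}) by $\phi$ and averaging gives $U=\mu+\langle(\phi'/\phi)^2\rangle\ge\mu$. For any smooth stationary $w$ obtained linearly from $V$, Eq.~(\ref{gpe}) also gives
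\[
0\le\langle(\phi'-w\phi)^2\rangle=\langle(w'+w^2-W)\phi^2\rangle-\langle\phi^4\rangle .
\]
By the Cauchy-Schwarz inequality, $U^2\le\langle\phi^4\rangle\le\langle(w'+w^2-W)^2\rangle$. The choice $w=0$ yields $U^2\le\mu^2+\Delta^2$, so that $U/\mu\to1$ on the boundary as $\eta\to\infty$. The choice $w=-\partial_x(\frac94-\partial_x^2)^{-1}V$ has $\langle w^2\rangle\le\frac16$ and $\langle(w'-V)^2\rangle\le\frac38$ for every $\eta$. At $\mu_c\le\frac34$ it yields $U^2\le\frac38+\frac1{12}+\frac13\mu_c+\mu_c^2<1.28$. Together with $U\ge a_0$ and Eq.~(\ref{scale}), this shows that the whole boundary obeys
\begin{equation}\label{main}
\frac{\Delta}{E_c}=C\Big(\frac{U}{E_c}\Big)^{3/4},\qquad0.57<C<1.32,
\end{equation}
with
\begin{equation}\label{Cinf}
C\to\Big(\frac{32}{27\pi}\Big)^{1/4}\simeq0.784\qquad{\rm as}\quad U/E_c\to\infty .
\end{equation}
A linear boundary at large $U/E_c$ is incompatible with Eq.~(\ref{main}). The published simulations are in fact consistent with a single power law. Ref.~\cite{fws11} places the transition at $(U,\Delta)/E_c=(0.0048,\,0.016)$ in the white-noise regime and at $(35.84,\,12.8)$ in the Thomas-Fermi regime. These points are almost four decades apart in $U$, and they give $C=0.88$ and $C=0.87$.

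In conclusion, the mean-field transition of the disordered 1D Bose gas is fixed by the linear criterion (\ref{crit}), which we have solved in both limits of the correlation length. The same exponent sets the density histogram (\ref{tail}) and the low-energy spectrum (\ref{dos}), so that a measurement of one predicts the other. Some questions remain open. In the white-noise limit our exact constant refers to $\mu$, and the conversion to $U$ is only bounded. We have not decided whether $f_s$ vanishes exactly at $\zeta=1$, nor treated the one-body density matrix or the localization length. For the latter, random-chain results~\cite{ziman,gurarie} suggest a divergence $E^{-\min(\zeta,2)}$ in the superfluid, with $\zeta$ now known. At finite density, quantum phase slips displace the transition~\cite{altman,vosk,yao}, and the boundary derived here is the reference from which that shift should be measured.

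\end{document}
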